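\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\mass}{\langle\x,\e_\theta\rangle}

\title{Almost Sure Seneta--Heyde Norming for Branching L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the $L\log L$ condition fails, the additive martingale of a branching L\'evy process or a branching random walk tends to $0$. For branching random walks, Biggins and Kyprianou showed that a deterministic norming restores a non-degenerate limit in probability. We give an integral test for this convergence to be almost sure. The test is sufficient without any regularity of the tail of the branching L\'evy measure, and it is necessary when this tail is regular and the motion is not deterministic. In particular, a moment of order $L(\log L)^{1/4}$ ensures almost sure convergence, and the exponent $1/4$ cannot be lowered, even for branching Brownian motion.
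\end{abstract}

\section{Introduction and main result}

Let $\mathcal P$ be the space of non-increasing sequences $\x=(x_k)_{k\ge1}$ in $[-\infty,\infty)$ that tend to $-\infty$. We regard them as point measures on $\mathbb R$, fix $\theta>0$, and write $\mass=\sum_k\e^{\theta x_k}$.

Consider first a branching random walk $(Z_n)_{n\ge0}$ issued from one particle at the origin, with $\kappa(\theta)=\log\E\langle Z_1,\e_\theta\rangle$ finite. Its additive martingale is
\[
W_t=\e^{-t\kappa(\theta)}\langle Z_t,\e_\theta\rangle ,
\]
and we put $G(y)=\E(W_1;W_1>\e^y)$. When $\kappa'(\theta)$ exists and is finite, Biggins' theorem \cite{Big} says that $W$ is uniformly integrable if and only if
\begin{equation}\label{biggins}
\mu:=\kappa(\theta)-\theta\kappa'(\theta)>0\qquad\text{and}\qquad\int_1^\infty G(y)\,\dd y<\infty,
\end{equation}
and that $W_\infty=0$ a.s.\ otherwise. The second requirement is the $L\log L$ condition.

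Branching L\'evy processes \cite{BM1} are the analogues of branching random walks in continuous time. Such a process is specified by a triplet $(\sigma^2,a,\Lambda)$, where $\Lambda$ is a measure on $\mathcal P$ which integrates $1\wedge x_1^2+\ind{x_1>1}\e^{\theta x_1}+\sum_{k\ge2}\e^{\theta x_k}$. Particles have Brownian coefficient $\sigma^2$ and drift $a$. At rate $\Lambda(\dd\x)$, a particle at $y$ jumps to $y+x_1$ and creates children at $y+x_2,y+x_3,\dots$, small jumps being compensated. The martingale $W$, which we take right-continuous, is defined as above, with
\[
\kappa(\theta)=\frac{\sigma^2\theta^2}2+a\theta+\int_{\mathcal P}\big(\mass-1-\theta x_1\ind{|x_1|<1}\big)\Lambda(\dd\x).
\]
In this setting we define
\[
G(y)=\int_{\mathcal P}\mass\ind{\mass>\e^y}\Lambda(\dd\x),\qquad y>0 .
\]
The main theorem of Bertoin and Mallein \cite{BM2} is that the dichotomy governed by \eqref{biggins} then remains valid. The assumption on $\kappa'(\theta)$ was removed by Alsmeyer and Iksanov \cite{AI} in discrete time, and by Iksanov and Mallein \cite{IM} for branching L\'evy processes. This settles the question of uniform integrability.

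These results do not describe how $W$ tends to $0$ when $\mu>0$ and the $L\log L$ condition fails. For Galton--Watson processes, Seneta \cite{Sen} and Heyde \cite{Hey} proved that a deterministic norming always yields a non-degenerate almost sure limit. Biggins and Kyprianou \cite{BK} found such a norming for branching random walks, but with convergence in probability. They obtained almost sure convergence for Crump--Mode--Jagers processes, where the population is observed along first passage lines instead of generations. In the boundary case $\mu=0$, A\"id\'ekon and Shi \cite{AS} showed, under suitable moment conditions, that $\sqrt n\,W_n$ converges in probability but not almost surely. We know of no earlier result that decides the mode of convergence when $\mu>0$.

We show here that both behaviours occur, and we locate the transition. Our standing assumption is
\begin{equation}\label{H}
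\kappa\text{ is finite on a neighbourhood of }\theta,\qquad\text{and}\qquad\mu>0 .
\end{equation}

\begin{theorem}\label{main}
Let $Z$ be a branching L\'evy process or a branching random walk satisfying \eqref{H}. There are a deterministic function $\gamma$ and a finite random variable $\Delta$, a.s.\ positive on the survival event, such that
\begin{equation}\label{SH}
\e^{-\gamma(t)}W_t\longrightarrow\Delta\qquad\text{in probability as }t\to\infty .
\end{equation}
The function $\gamma$ has a finite limit if $\int_1^\infty G<\infty$, and $\gamma(t)\sim-\mu^{-1}\int_1^{\mu t}G(y)\,\dd y$ otherwise. Moreover:
\begin{enumerate}
\item[(i)] The convergence \eqref{SH} is almost sure whenever
\begin{equation}\label{test}
\int_1^\infty\frac{G(y)^2}{\sqrt y}\,\dd y<\infty .
\end{equation}
\item[(ii)] Suppose that \eqref{test} fails, that $\kappa''(\theta)>0$, and that
\begin{equation}\label{reg}
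G(y)-G(y+1)=O\big(G(y/2)/y\big)\qquad\text{as }y\to\infty .
\end{equation}
Then $\limsup_{t\to\infty}\e^{-\gamma(t)}W_t=\infty$ a.s.\ on survival. Consequently, no deterministic norming of $W$ has an almost sure limit which is finite and positive on survival.
\end{enumerate}
\end{theorem}

The new assertions are (i) and (ii). The convergence \eqref{SH} is essentially that of \cite{BK}, and we prove it again because we need a quantitative form. Note that \eqref{H} asks for more integrability of the displacements than \cite{BM2,IM} do.

\begin{remark}
Condition \eqref{test} holds as soon as
\[
\int_{\mathcal P}\mass\big(\log\mass\big)^{1/4}\ind{\mass>\e}\Lambda(\dd\x)<\infty,
\]
for then $\int_1^\infty G(y)y^{-3/4}\dd y<\infty$ and $G(y)=O(y^{-1/4})$. If $G(y)=y^{-\alpha}$ for large $y$ and $\kappa''(\theta)>0$, then $W$ is uniformly integrable exactly when $\alpha>1$, whereas \eqref{SH} is almost sure exactly when $\alpha>1/4$. The excluded case $\kappa''(\theta)=0$ is that of deterministic motion, where Heyde's theorem applies.
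\end{remark}

Condition \eqref{reg} is mild: it holds, for instance, if $G$ is eventually convex. The next statement shows that \eqref{test} is the best condition of its kind, and that (ii) is false without some regularity.

\begin{proposition}\label{optimal}
(a) Let $f$ decrease to $0$, with $\int_1^\infty f(y)^2y^{-1/2}\dd y=\infty$. There is a branching Brownian motion satisfying \eqref{H}, with $G\le f$ near infinity, for which \eqref{SH} is not almost sure.

(b) There is a branching Brownian motion satisfying \eqref{H} for which \eqref{test} fails and \eqref{SH} is almost sure.
\end{proposition}

\begin{remark}
Here is a heuristic explanation of the exponent. At a time of order $k$, the ancestors of the particles that carry $W_n$ occupy a region of width $\sqrt k$. A family large enough to change $W_n$ is born there, on this time scale, with probability of order $G(k)$. This is small, which gives \eqref{SH}. As $n$ varies, however, the region moves over a distance of order $kG(k)$. There are thus $\sqrt k\,G(k)$ separate opportunities, and \eqref{test} says that $\sqrt k\,G(k)^2$ is summable over dyadic $k$.
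\end{remark}

The norming through Laplace transforms and the multiplicative martingales used below come from \cite{Sen,Hey,BK}, and size-biasing along a spine from Lyons \cite{Lyo}. We also borrow the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}, and elementary ideas on approximate convexity and polygonal approximation which go back to \cite{HU,Dud}. Both statements are proved in the next section.

\section{Proofs}

Until Section~\ref{continuous}, $Z$ is a branching random walk with natural filtration $(\F_n)$. For a particle $v$ of generation $|v|$ located at $x$, put $V(v)=|v|\kappa(\theta)-\theta x$, so that $W_n=\sum_{|v|=n}\e^{-V(v)}$. Let $(V_i)$ be the values of $V$ in the first generation. By \eqref{H}, we can fix $\eta\in(0,1)$ with $\E\sum_i\e^{-V_i+\eta|V_i|}<\infty$. Define $z$ and $R$ by
\[
\e^z=\sum_i\e^{-V_i},\qquad \e^{z+\eta R}=\sum_i\e^{-V_i+\eta|V_i|}.
\]
We write $z(v)$ and $R(v)$ for the same functions of the displacements of the children of $v$.

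Let $\hP$ be the law of a family with a marked child $*$, given by $\hE\,\Phi((V_l),*)=\E\sum_i\e^{-V_i}\Phi((V_l),i)$, and let $X=V_*$. Then $X$ has mean $\mu$ and variance $\theta^2\kappa''(\theta)$, and $\hE\,\e^{\eta|X|}=\hE\,\e^{\eta R}<\infty$. We write $F(y)=\hP(z>y)$ for the function $G$ of the walk, and set $\varphi=-\log(1-F)$ and
\[
\eps(y)=(1+y)^{-1/3}\max\Big(1,\sup_{0\le x\le y}(1+x)^{1/3}F(x)\Big).
\]
The function $\eps$ dominates $F$ and decreases to $0$, while $(1+y)^{1/3}\eps(y)$ is non-decreasing and at least $1$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. We shall often use that $\eps(cy)\le C\eps(y)$, that $\sum_{i\le j}\eps(i)^p\le Cj\eps(j)^p$ for $0<p\le1$, and that $\hE(|X|;A)\le C\hP(A)^{3/4}$ for every event $A$.

\subsection{The Laplace transform and its spine}

For integers $t\ge0$ and $x\in\mathbb R$, set
\[
u_t(x)=1-\E\exp(-\e^{-x}W_t),\qquad h_t(x)=\e^xu_t(x)\le1,\qquad \ell_t(x)=-\log u_t(x).
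\]
We call $\ell_t(x)$ the \emph{level} of $x$. The branching property gives
\begin{equation}\label{recursion}
u_{t+1}(x)=\E\Big(1-\prod_i\big(1-u_t(x+V_i)\big)\Big).
\end{equation}
Since $u_t$ is a concave function of $\e^{-x}$, we have $0<\ell_t'\le1$, so $h_t$ is non-decreasing. By Jensen's inequality, $u_{t+1}\le u_t$.

\begin{lemma}\label{slopes}
With $y=\ell_t(x)$, we have $\ell_t'(x)\ge1-C\eps(y)$ and $\ell_{t+1}(x)-\ell_t(x)\le C\eps(y)$.
\end{lemma}

\begin{proof}
In \eqref{recursion}, keep only the children with $V_i\le y/2$. They satisfy $u_t(x+V_i)\le\e^{-y/2-V_i}$. As $1-\prod(1-a_i)\ge(\sum a_i)(1-\sum a_i)^+$, we get
\begin{equation}\label{superharmonic}
h_t(x)\ge h_{t+1}(x)\ge\hE\big(h_t(x+X)\pi_y\big),\qquad\pi_y=\ind{X\le y/2}(1-\e^{z-y/2})^+ .
\end{equation}
Here $\hE(1-\pi_y)\le\hP(X>y/2)+F(y/4)+\e^{-y/4}\le C\eps(y)$.

Iterate \eqref{superharmonic}, with $t$ fixed, along the random walk with step $X$ started from $x$, until it exceeds $x+1$. This takes a finite mean time. The level stays above $y/2$ except at visits to $(-\infty,x-y/2)$, whose mean number is at most $C\e^{-cy}$. Therefore $h_t(x)\ge(1-C\eps(y))h_t(x+1)$. Concavity gives $u_t(x)/u_t(x+1)\le1+(\e-1)\ell'_t(x+1)$. The first claim follows at $x+1$, and hence everywhere.

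We now know that $h_t(x+X)\ge(1-C\eps(y)|X|)h_t(x)$ for $X\ge-y/2$. So \eqref{superharmonic} gives the second claim for large $y$. For bounded $y$, use $u_{t+1}(x)\ge\P(\min_i V_i\le L)\e^{-L}u_t(x)$ with a large constant $L$.
\end{proof}

For large $y$, let $\chi_t(y)$ be the point with $\ell_t(\chi_t(y))=y$. By the lemma,
\begin{equation}\label{chi}
1\le\chi_t'(y)\le1+C\eps(y),\qquad0\le\chi_t(y)-\chi_{t+1}(y)\le C\eps(y).
\end{equation}
Further, if $y=\ell_{t+1}(x)$ is large and $\Sigma=\sum_iu_t(x+V_i)$, then
\begin{equation}\label{Sigma}
z-y-1-C\eps(y)(1+R)\le\log\Sigma\le z-y+C\eps(y)(1+R),
\end{equation}
where the lower bound requires $R\le y/3$. The upper bound holds because $\sum\e^{-V_i+b|V_i|}\le\e^{z+bR}$ for $0\le b\le\eta$, by Jensen's inequality. The lower bound holds because the children with $|V_i|\le R+1/\eta$ carry at least half of the mass $\e^z$.

We next attach a spine to $u$. Take independent marked families with law $\hP$, and write $(V_{j,i})_i$, $X_j$, $z_j$, $R_j$ for the variables of the $j$-th one. Given $(t,x)$, put for $j\le t$
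\[
S_j=x+X_1+\dots+X_j,\qquad Y_j=\ell_{t-j}(S_j),\qquad\Sigma_j=\sum_iu_{t-j}(S_{j-1}+V_{j,i}),
\]
\[
\rho_j=\int_0^1\prod_{i\ne*}\big(1-ru_{t-j}(S_{j-1}+V_{j,i})\big)\dd r .
\]
Note that $1-\Sigma_j\le\rho_j\le\min(1,2/\Sigma_j)$. The identity
\begin{equation}\label{product}
1-\prod_i(1-a_i)=\sum_ia_i\int_0^1\prod_{l\ne i}(1-ra_l)\,\dd r
\end{equation}
and \eqref{recursion} give $h_t(x)=\hE(\rho_1\cdots\rho_jh_{t-j}(S_j))$. Let $\Q=\Q_{t,x}$ be the Markovian law whose density on the first $j$ steps is $\rho_1\cdots\rho_jh_{t-j}(S_j)/h_t(x)$.

Consider one step from a large level $y$, and write $\nabla Y$ for the increment of the level. The density of this step is $\rho\,\e^{X-\nabla Y}$. By Lemma~\ref{slopes},
\begin{equation}\label{step}
\begin{gathered}
|\nabla Y|\le C+|X|,\qquad X-\nabla Y\le C\eps(y)(1+|X|),\\
|X-\nabla Y|\le C\eps(y)(1+|X|)\quad\text{if }X\ge-y/3 .
\end{gathered}
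\end{equation}
So under $\Q$ the variables $|X|$, $R$ and $|\nabla Y|$ have a uniformly bounded exponential moment, and the variance of $\nabla Y$ tends to $\theta^2\kappa''(\theta)$ as $y\to\infty$. From \eqref{Sigma} and $\rho\le2/\Sigma$ we also get
\begin{equation}\label{ztail}
\Q(z>y+D)\le C\e^{-cD},\qquad0\le D\le y/3 .
\end{equation}
Similarly, $|\rho-\ind{z\le y}|\le C\e^{-\sqrt y/2}$ when $R\le\sqrt y<|z-y|$. Hence, for every $y'$,
\begin{equation}\label{drift}
\E_\Q(\nabla Y)=\hE(X;z\le y')+O\Big(\eps(y)+\hE\big(|X|;|z-y'|\le|y-y'|+\sqrt y\big)\Big).
\end{equation}

Let $\beta>0$. If $y_*$ is large enough and $Y_0\ge y_*$, then
\begin{equation}\label{ratio}
\log\frac{h_{t-j}(S_j)}{h_t(x)}=(S_j-x)-(Y_j-Y_0)\le\beta\big(j+(S_j-x)^+\big).
\end{equation}
Indeed, $\chi_{t-j}(Y_0)\in[x,x+\beta j]$ by \eqref{chi}, and the non-decreasing function $\log h_{t-j}$ has slope at most $\beta$ to the right of this point. We fix $\beta$ small in terms of the reproduction law, and then fix $y_*$ so large that the preceding estimates hold, with $\ell_t'\ge1/2$, at all levels above $y_*/2$. Let $T(y)=\inf\{j:Y_j\ge y\}$.

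\begin{lemma}\label{escape}
Suppose that $Y_0\ge y_*$. For all $j\le t$ and $D\ge0$,
\[
\Q(Y_j\le Y_0+cj-D)+\Q(Y_j\ge Y_0+Cj+D)\le C\e^{-c(j+D)} .
\]
The mean number of visits of $Y$ to $[y,y+1]$ is at most $C$ for every $y\ge y_*$. For $y\ge Y_0$, we have $\Q(T(y)\le t,\,Y_{T(y)}>y+D)\le C(\e^{-cD}+\e^{-cy})$.
\end{lemma}

\begin{proof}
For small $c$ and $\beta$, \eqref{ratio} shows that the first event forces $S_j-x\le\mu j/2-D$. The second forces $S_j-x\ge Cj+D$, since $Y_j-Y_0\le(S_j-x)^+$. The logarithm of the density of $\Q$ is bounded by the right side of \eqref{ratio}. So the first claim follows from Chernoff's bound under $\hP$. The second follows from the Markov property at the first visit.

For the overshoot, steps from levels in $[y_*,y)$ contribute at most $C\e^{-cD}$, by the bound on visits and \eqref{step}. The other steps contribute at most $\sum_j\min(\Q(Y_{j-1}<y_*),\Q(Y_j\ge y))$. This is at most $C\e^{-cy}$ by the first claim.
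\end{proof}

\begin{lemma}\label{comparison}
Let $\tilde u_t(x)=u_{t+m}(x+d)$, with $m\in\mathbb Z$ and $d\in\mathbb R$. Then $1\wedge(\tilde u_{t-j}/u_{t-j})(S_j)$ is a $\Q$-supermartingale for as long as it is defined.
\end{lemma}

\begin{proof}
Differentiating along the segment from $(a_i\wedge\tilde a_i)$ to $(a_i)$ shows that
\[
\prod_i(1-\tilde a_i)-\prod_i(1-a_i)\le\sum_i(a_i-\tilde a_i)^+\int_0^1\prod_{l\ne i}(1-ra_l)\,\dd r .
\]
By \eqref{recursion}, $(1-\tilde u/u)^+$ is therefore a submartingale along the spine.
\end{proof}

Taking $m=1$ and $d=0$ gives $1-u_{t+1}(x)/u_t(x)\le C\E_\Q\eps(Y_t)\le C\eps(t)$ when $Y_0\ge y_*$. Thus
\begin{equation}\label{slow}
\chi_t(y)-\chi_{t+1}(y)\le C\eps(t),\qquad y\ge y_* .
\end{equation}

Our norming is $\gamma_n=\chi_n(y_*)$, and we write $\overline W_n=\e^{-\gamma_n}W_n$ and $\Q^n=\Q_{n,\gamma_n}$. We call $n$ the \emph{horizon}. The spine of horizon $n$ started from level $y$ at generation $i$ has law $\Q_{n-i,\chi_{n-i}(y)}$, and is indexed by $i,\dots,n$. The next lemma locates it near the sequence
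\[
\bar y_j=\sum_{l\le j}\hE(X;z\le\mu l),
\]
which does not depend on $n$ and whose increments tend to $\mu$.

\begin{lemma}\label{window}
Fix $C_1$. Start the spine of horizon $n$ at generation $i$ from a level $y\ge y_*$ with $i/C_1\le y\le C_1i$. With probability at least $1-C\e^{-i^c}$,
\[
|Y_j-\bar y_j|\le C\big(j\eps(j)+|y-\bar y_i|\big)\qquad\text{for all }i\le j\le n .
\]
Consequently, there is $C_0$ such that $\Q^n(|Y_j-\bar y_j|>C_0j\eps(j))\le C\e^{-j^c}$ for all $j\le n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{escape}, we may stop the process when $Y_j<cj$. The martingale part of $Y$ then has increments with a bounded conditional exponential moment. With the required probability, its absolute value is at most $j^{2/3}\le2j\eps(j)$ at all times $j\ge i$.

By \eqref{drift}, the drift at step $l$ is $\mu+O(\eps(l)^{3/4})$. With $e_0=|y-\bar y_i|$, this gives a first bound
\[
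|Y_{l-1}-\mu l|+\sqrt{Y_{l-1}}\le d_l:=C\big(e_0+l\eps(l)^{3/4}\big).
\]
Now apply \eqref{drift} with $y'=\mu l$. The total error up to time $j$ is at most
\[
Cj\eps(j)+C\,\hE\big(|X|\,\#\{l\le j:|z-\mu l|\le d_l\}\big).
\]
The cardinality is at most $C(1+e_0+z\eps(z)^{3/4}\ind{1\le z\le Cj})$. So the expectation is at most $C(1+e_0)+C\sum_{2^m\le Cj}2^m\eps(2^m)^{3/2}\le C(e_0+j\eps(j))$.

For the last claim, use Lemma~\ref{escape} and the Markov property at $i=\lfloor\sqrt j\rfloor$.
\end{proof}

\begin{lemma}\label{speed}
Fix $C_1$. If $j$ is large, $j<n$ and $|y-\bar y_j|\le C_1j\eps(j)$, then
\[
\varphi\big(\bar y_n+Cn\eps(n)\big)-C\e^{-j^c}\le\chi_{n-j-1}(y)-\chi_{n-j}(y)\le\varphi\big(\bar y_n-Cn\eps(n)\big)+C\e^{-j^c}.
\]
The same bounds hold for $\gamma_{n-1}-\gamma_n$, with $\e^{-n^c}$ in place of $\e^{-j^c}$.
\end{lemma}

\begin{proof}
We have $h_0(x)=1-O(\e^{-x})$ and $h_1(x)=\hE\big(\e^{x-z}(1-\exp(-\e^{z-x}))\big)$. Hence
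\[
1-F(x-\sqrt x)-\e^{-\sqrt x}\le h_1(x)\le1-F(x+\sqrt x)+\e^{-\sqrt x}.
\]
Let $t=n-j-1$. By Lemma~\ref{window}, under $\Q_{t,\chi_t(y)}$ we have $S_t=\bar y_n+O(n\eps(n))$, except with probability $C\e^{-j^c}$. Take $s=\varphi(\bar y_n-Cn\eps(n))$ with $C$ large. On that event, $u_1(S_t-s)\ge(1-C\e^{-c\sqrt n})u_0(S_t)$. Lemma~\ref{comparison} gives $u_{t+1}(\chi_t(y)-s)\ge(1-C\e^{-j^c})\e^{-y}$, which is the upper bound.

For the lower bound, take $s=\varphi(\bar y_n+Cn\eps(n))$, run $\Q_{t+1,\chi_{t+1}(y)}$ for $t$ steps, and use $u_0(S_t+s)\ge(1-C\e^{-c\sqrt n})u_1(S_t)$ in the same way. For $\gamma$, use the last claim of Lemma~\ref{window} instead of the first.
\end{proof}

Since $\bar y_n\pm Cn\eps(n)\sim\mu n$ and $F$ is monotone, summation shows that $\gamma_n$ converges if $\int_1^\infty F<\infty$, and that $\gamma_n\sim-\mu^{-1}\int_1^{\mu n}F$ otherwise.

\subsection{Convergence in probability}

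For $|v|\le n$, let $u^n(v)=u_{n-|v|}(V(v)+\gamma_n)$, and call $\ell^n(v)=-\log u^n(v)$ the level of $v$. For $j\le n$, set
\[
M^n_j=\prod_{|v|=j}(1-u^n(v))=\E\big(\e^{-\overline W_n}\mid\F_j\big).
\]
We record three facts.

First, $\E\sum_i\e^{-(1+b)V_i}<1$ for small $b>0$. So for some $c_0>0$, the event $A_j=\{V(v)\ge c_0|v|\text{ whenever }|v|\ge j\}$ has probability at least $1-C\e^{-cj}$. By \eqref{ratio}, and since $\beta$ is small,
\begin{equation}\label{high}
V(v)\ge c_0|v|\quad\Longrightarrow\quad\ell^n(v)\ge y_*+(1-\beta)V(v)-\beta|v|\ge y_*+c|v| .
\end{equation}

Second, if $\Phi(v)\ge0$ is a function of the $j$ marked families along the ancestral line of $v$, then
\begin{equation}\label{manytoone}
\E\Big(M_j^n\sum_{|v|=j}u^n(v)\Phi(v)\Big)\le\E_{\Q^n}\Phi .
\end{equation}
To see this, drop the factor of $v$ from $M^n_j$ and condition on these families. The product becomes that of $1-u^n$ over the siblings of $v$ and of its ancestors, which is at most $\rho_1\cdots\rho_j$.

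Third, suppose that the tree has been revealed up to a line of particles, all of level at least $y$, where $y$ is large. Then
\begin{equation}\label{variance}
\text{the conditional variance of }\e^{-\overline W_n}\text{ is at most }C\eps(y).
\end{equation}
Indeed, at such levels Lemma~\ref{slopes} gives $1-u_t(x-\log2)\le1-pu_t(x)\le(1-u_t(x))^p$, with $p=2-C\eps(y)$. If $M$ is the conditional mean, the variance is thus at most $M^p-M^2\le2-p$.

\begin{lemma}\label{early}
Let $j_n=\lfloor\eps(n)^{-1/5}\rfloor$. There is a finite random variable $\Delta$, a.s.\ positive on survival, such that $\overline W_n\to\Delta$ in probability and
\[
\max_{j_n/2\le j\le j_n}|M_j^n-\e^{-\Delta}|\longrightarrow0\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $k=j_n^2$, so that $k^2\eps(n)\to0$ and $k^2=o(n)$. All estimates below are uniform in $n'\ge n$. Put $d=\chi_{n'}(k)-\chi_n(k)$ and $\tilde u_t=u_{t+n'-n}(\cdot+d)$.

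Run $\Q_{n,\chi_n(y)}$ with $y\in[y_*,k]$. By Lemma~\ref{escape}, with probability $1-o(1)$ we have $T(k)\le k^2$ and an overshoot of at most $\eps(k)^{-1/2}$. In that case, \eqref{slow} and Lemma~\ref{slopes} give $\tilde u/u=1+o(1)$ at time $T(k)$. Lemma~\ref{comparison} then yields $\chi_{n'}(y)-\chi_n(y)\ge d-o(1)$. Exchanging $n$ and $n'$ gives the opposite bound. In particular, $d=\gamma_{n'}-\gamma_n+o(1)$.

Using \eqref{slow} and \eqref{high}, we conclude that $u^{n'}(v)/u^n(v)\to1$, uniformly over the particles with $j_n/2\le|v|\le j_n$ and $c_0|v|\le V(v)\le k/2$. Almost surely, for all large $j$, the event $A_j$ holds and $\sum_{|v|=j}\e^{-(1-\eta)V(v)}\le\e^{Cj}$. So the remaining particles of each of these generations contribute at most $\e^{Cj_n-\eta k/4}=o(1)$ to $\sum u^n(v)$ and to $\sum u^{n'}(v)$. Hence
\begin{equation}\label{cauchy}
\sup_{n'\ge n}\ \max_{j_n/2\le j\le j_n}|M_j^n-M_j^{n'}|\longrightarrow0\qquad\text{a.s.}
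\end{equation}

By \eqref{variance}, $\E|\e^{-\overline W_n}-M_j^n|^2\le C\eps(j)$. So $\e^{-\overline W_n}$ is a Cauchy sequence in $L^2$, and we call its limit $\e^{-\Delta}$. Letting $n'\to\infty$, we may replace $M_j^{n'}$ in \eqref{cauchy} by $\E(\e^{-\Delta}\mid\F_j)$, which tends to $\e^{-\Delta}$ a.s.

The bound $u_n(\gamma_n+x)\le\e^{-x/2}$ for $x\ge0$ shows that $\Delta<\infty$. Since $\E\,\e^{-\Delta}=1-\e^{-y_*}$, we have $q=\P(\Delta=0)<1$. By \eqref{slow}, $\Delta\ge\e^{-V(v)}\Delta^{(v)}$, where $\Delta^{(v)}$ is the limit for the subtree of $v$. Thus $\P(\Delta=0\mid\F_j)\le q^{\#\{|v|=j\}}$, which tends to $0$ on survival.
\end{proof}

The rest of the argument concerns the \emph{level curves}
\[
B_n^y(j)=\chi_{n-j}(y)-\gamma_n .
\]
Note that $\ell^n(v)\le y$ if and only if $V(v)\le B_n^y(|v|)$. For a large integer $k$, we abbreviate $B_n=B_n^k$ and study these curves on the interval of integers
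\[
J_k=\{j:|\bar y_j-k|\le C_2k\eps(k)\},
\]
where $C_2$ is a constant chosen large in terms of $C_0$ and $\mu$.

\subsection{Almost sure convergence}

We have
\[
\sum_m2^{m/2}\eps(2^m)^2\le C\sum_m2^{-m/6}\Big(1+\sum_{i\le m}2^{2i/3}F(2^i)^2\Big)\le C+C\sum_i2^{i/2}F(2^i)^2 .
\]
Therefore \eqref{test} implies
\begin{equation}\label{summable}
\eps(y)=O(y^{-1/4})\qquad\text{and}\qquad\sum_k\sqrt k\,\eps(k)\big(F(k)-F(k+1)\big)<\infty .
\end{equation}
In the three lemmas of this subsection we assume only the first of these properties.

Fix a large $k$, and write $\eps=\eps(k)$ and $\varphi_k=\varphi(k+k^{1/5})$. Set $g(t)=\chi_t(k)$ for $t\ge0$ and $g(t)=g(0)-\varphi_kt$ for $t<0$. We extend the level curves beyond their horizon by $B_n(j)=g(n-j)-\gamma_n$. The key point is that they are approximately convex, however irregular $F$ may be.

\begin{lemma}\label{convex}
There is $c_1>0$ such that, with $s_k=\lfloor c_1\eps^{-2}\rfloor$, for all $t\in\mathbb Z$,
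\begin{align}
0\le g(t)-g(t+r)&\le(1+C\eps)\varphi_kr+C,&&0\le r\le k,\label{maxslope}\\
g(t+s)+g(t-s)-2g(t)&\ge-C,&&0\le s\le s_k .\label{second}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{maxslope}, we may assume $t\ge0$. Put $x=g(t+r)$, and let $\P'$ be the law of independent $\hP$-families, each conditioned on $z\le k+k^{1/5}$. Then
\[
h_{t+r}(x)\ge\e^{-\varphi_kr}\,\E'\big(\rho_1\cdots\rho_rh_t(S_r)\big).
\]
Recall that $k^{1/5}\eps\to0$. So for a large constant $L$, the following holds with $\P'$-probability at least $1/2$: $S_j-x\ge\mu j/2-L$ and $R_j\le L+j$ for all $j$, and $z_j\le k/2$ for all $j\le8k^{1/5}/\mu$. On this event, \eqref{ratio} and \eqref{Sigma} give $\log\Sigma_j\le z_j-k-\mu j/4+C$. Hence $\sum_j\Sigma_j=o(1)$ and $\prod_j\rho_j\ge1/2$. Also $h_t(S_r)\ge\e^{-L}h_t(x)$. Thus $\ell_t(x)\ge k-\varphi_kr-C$, and \eqref{maxslope} follows from \eqref{chi}.

We next prove \eqref{second} for $t\ge s$. We start with the inequality
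\begin{equation}\label{base}
h_{2s}(x)h_0(x)\ge c\,h_s(x)^2\qquad\text{if }\ell_s(x)\ge3k/4 .
\end{equation}
The factors $\rho_j$ increase with the horizon, and $h_0\le1$. Therefore
\[
h_{2s}(x)\ge\e^{-L}h_s(x)^2\,\Q_{s,x}(S_s\ge x-L).
\]
By \eqref{ratio} and Chernoff's bound, this probability is at least $1/2$ for a large constant $L$. Since $h_0(x)\ge1/2$, we obtain \eqref{base}.

Now let $x=g(t)$ and $\Q=\Q_{t,x}$. Denote by $\rho_j^\pm$ and $\Sigma_j^\pm$ the quantities computed from the same families with $t\pm s$ in place of $t$. Then
\begin{equation}\label{plusminus}
\frac{h_{t\pm s}(x)}{h_t(x)}=\E_\Q\Big(\frac{h_{s\pm s}(S_{t-s})}{h_s(S_{t-s})}\prod_{j\le t-s}\frac{\rho_j^\pm}{\rho_j}\Big),
\end{equation}
with $\rho_j^+/\rho_j\ge1$ and $\rho_j^-/\rho_j\ge1-\Sigma_j^-$.

By Lemma~\ref{escape}, outside an event of probability at most $C\e^{-ck}+C\sum_{m\ge k/2}\e^{-c/\eps(m)}=o(1)$, the level stays above $3k/4$ and $R_j+|X_j|\le1/\eps(Y_{j-1})$ for all $j$. Consider such a step, from level $y$. By \eqref{Sigma} and \eqref{step}, its density is at most $C(1\wedge\e^{y-z})$. By Lemma~\ref{slopes} and \eqref{Sigma}, $\Sigma_j^-\le C\e^{z-y+D}$, where $D=Cs\eps$. The bound on visits now shows that the mean of the sum of $1\wedge\Sigma_j^-$ over such steps is at most
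\[
C\sum_{m\ge3k/4-1}\hE\big((1\wedge\e^{z-m+D})(1\wedge\e^{m-z})\big)\le C(1+D)F(k/2)+C\e^{D-k/4}\le Cc_1+o(1).
\]
If $c_1$ is small, there is therefore an event of probability at least $1/2$ on which $\prod\rho_j^-/\rho_j\ge1/2$ and $Y_{t-s}\ge3k/4$. Restrict both expectations in \eqref{plusminus} to this event. The Cauchy--Schwarz inequality and \eqref{base} give $h_{t+s}(x)h_{t-s}(x)\ge c\,h_t(x)^2$, that is,
\[
\ell_{t+s}(x)+\ell_{t-s}(x)\le2k+C.
\]
By Lemma~\ref{slopes}, $g(t\pm s)-x=k-\ell_{t\pm s}(x)+O(s\eps^2)$. This proves \eqref{second} for $t\ge s$.

For $r\le s_k$, \eqref{maxslope} reads $g(t)-g(t+r)\le\varphi_kr+C$. This gives \eqref{second} at once for $t<0$. For $0\le t<s$, it gives $g(t+s)+g(t-s)\ge g(2t)+g(0)-C$, and we conclude by the case already treated.
\end{proof}

\begin{lemma}\label{cover}
There are numbers $N_k=O(\sqrt k\,\eps(k))$ with the following property. Every finite set $\mathcal N$ of horizons has a subset $\mathcal N'$ with at most $N_k$ elements such that
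\[
\max_{n\in\mathcal N}B_n\le\max_{n\in\mathcal N'}B_n+C\qquad\text{on }J_k .
\]
\end{lemma}

\begin{proof}
Let $f_n(j)=B_n(j)+C(j-\min J_k)^2/s_k^2$, with $C$ as in \eqref{second}. We claim that on any subinterval, $f_n$ exceeds its chord by at most $C$. Consider a point where the excess takes its maximal value $H$. Second differences of $f_n$ of lag $s_k$ are positive, so this point is at some distance $s<s_k$ from the nearer endpoint. The second difference of lag $s$ there is at most $-H$ and at least $-C$. This proves the claim.

The function $f=\max_{\mathcal N}f_n$ inherits this property, so it is within $C$ of its greatest convex minorant on $J_k$. The slopes of the minorant are $O(\eps+k\eps/s_k^2)=O(\eps)$. We can therefore cut $J_k$ into $O(\sqrt k\,\eps)$ intervals of length at most $\sqrt k$, on each of which the slope varies by at most $1/\sqrt k$.

On such an interval, $f$ is within $O(1)$ of an affine function. Choose $n$ with $f_n=f$ at a central point. The difference between $f_n$ and the affine function is bounded above on the interval and bounded below at its centre. By the claim, it is bounded below on the whole interval. Thus $f\le f_n+O(1)$ there.
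\end{proof}

In view of \eqref{summable}, the next lemma proves Theorem~\ref{main}(i) in discrete time.

\begin{lemma}\label{strong}
Suppose that the property in Lemma~\ref{cover} holds for some numbers $N_k$ with $\sum_kN_k(F(k)-F(k+1))<\infty$. Then $\overline W_n\to\Delta$ a.s.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Constants may depend on $\delta$, but not on the large integer $n_0$. Note that $j_n\ge cn^{1/20}$. Say that a particle $v$ with $|v|<n$ is a \emph{jump for $n$} if $1-\prod(1-u^n(v'))>\delta$, where the product is over the children of $v$. Let
\[
\tau=\inf\{j:M_j^n<\delta\text{ for some }n\ge n_0\text{ with }j_n/2\le j\le n\}.
\]
Call $(v,n)$ a \emph{bad pair} if $n\ge n_0$, $j_n\le|v|<n\wedge\tau$, and $v$ is a jump for $n$. The first two steps show that, with probability tending to $1$ as $n_0\to\infty$, there is no bad pair.

\emph{Step 1: atypical pairs.} Let $j=|v|$, and define the integer $k$ by $k<z(v)\le k+1$. Call the pair \emph{typical} if
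\begin{enumerate}
\item[(a)] $j\in J_k$;
\item[(b)] $z(v')\le k+k^{1/5}$ for every strict ancestor $v'$ of $v$ with $|v'|\ge j/2$;
\item[(c)] $V(v)\le B^k_n(j)+C$.
\end{enumerate}
By \eqref{product} and \eqref{manytoone}, the mean number of atypical bad pairs with given $j$ and $n$ is at most $\delta^{-2}$ times the $\Q^n$-probability that $\Sigma_{j+1}>\delta$ and the spine particle of generation $j$ is atypical.

By \eqref{step}, \eqref{ztail} and Lemmas~\ref{escape} and~\ref{window}, the following holds except with probability $C\e^{-j^c}$:
\[
|Y_j-\bar y_j|\le C_0j\eps(j),\qquad R_{j+1}\le j^{1/6},
\]
\[
z_{i+1}\le Y_i+j^{1/6}\quad\text{and}\quad Y_i\le Y_j+j^{1/6}\qquad\text{for }j/2\le i\le j.
\]
If also $\Sigma_{j+1}>\delta$, then \eqref{Sigma} gives $Y_j\le z_{j+1}+C$, and (a)--(c) follow. So the mean number of atypical bad pairs is at most $C\sum_{n\ge n_0}\sum_{j\ge j_n}\e^{-j^c}$, which tends to $0$.

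\emph{Step 2: typical pairs.} Fix $k$ and apply the covering property to the finite set
\[
\mathcal N=\{n\ge n_0:n\ge\min J_k,\ j_n\le\max J_k\}.
\]
A particle $v$ that belongs to a typical bad pair with this value of $k$ satisfies, for some $n\in\mathcal N'$,
\begin{equation}\label{candidates}
\text{(a), (b),}\qquad|v|<\tau,\qquad V(v)\le B_n(|v|)+C .
\end{equation}
We claim that for each $n\in\mathcal N$, the mean number of particles satisfying \eqref{candidates} is at most $C\e^k$.

Those with $|v|\le n$ have $M^n_{|v|}\ge\delta$ and $\ell^n(v)\le k+C$. By \eqref{manytoone} and the bound on visits, their mean number is at most
\[
\delta^{-1}\E_{\Q^n}\sum_{j\in J_k,\,j\le n}\e^{Y_j}\ind{Y_j\le k+C}\le C\e^k .
\]
Those with $|v|=n+r>n$ exist only if $n<\tau$, which implies $\overline W_n\le\log(1/\delta)$. Condition (b) applies to all their strict ancestors from generation $n$ on. With $\P'$ as in the proof of Lemma~\ref{convex}, their mean number given $\F_n$ is thus at most
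\[
\sum_{|v'|=n}\e^{-V(v')}\sum_{r\ge1}\E'_{V(v')}\big(\e^{S_r-\varphi_kr};\,S_r-\varphi_kr\le g(0)-\gamma_n+C\big)\le C\e^{g(0)}\,\overline W_n .
\]
Here we used that the walk $S_r-\varphi_kr$ has drift at least $\mu/2$ and a bounded exponential moment, so it visits each unit interval a bounded mean number of times. As $g(0)\le k$, the claim follows.

Condition \eqref{candidates} is $\F_{|v|}$-measurable, and $\P(k<z\le k+1)\le\e^{-k}(F(k)-F(k+1))$. So the probability that a typical bad pair exists is at most $C\sum_{k\ge cj_{n_0}}N_k(F(k)-F(k+1))$, which tends to $0$.

\emph{Step 3: fluctuations without jumps.} Fix $j_n<j\le n$. List the potential particles of generations $j_n,\dots,j-1$ in a single sequence, each after its parent. Starting from $\F_{j_n}$, reveal their families one by one. The conditional expectations of $\e^{-\overline W_n}$ form a martingale which starts from $M^n_{j_n}$ and converges to $M^n_j$. Stop it as soon as a particle with $|v|\ge j_n$ and $V(v)<c_0|v|$ is seen.

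By \eqref{high}, \eqref{variance} and Doob's inequality, the conditional probability that this martingale moves by more than $\delta$ after any given stopping time is at most $C\eps(j_n)\le Cn^{-1/80}$. So $240$ successive such moves have probability $O(n^{-3})$. For large $n$, revealing the family of a particle which is not a jump changes the martingale by at most $\delta$. Hence
\[
\P\big(A_{j_n},\ \text{no jump for $n$ in generations }[j_n,j),\ |M_j^n-M_{j_n}^n|>480\delta\big)\le Cn^{-3}.
\]
This is summable over $j\le n$ and $n$.

Combine the three steps with Lemma~\ref{early}. With probability tending to $1$ as $n_0\to\infty$,
\[
|M_j^n-\e^{-\Delta}|\le481\delta\qquad\text{for all }n\ge n_0\text{ and }j_n/2\le j\le n\wedge\tau .
\]
If moreover $\e^{-\Delta}>482\delta$, this forces $\tau=\infty$, and we may take $j=n$. Let $n_0\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Failure of almost sure convergence}

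We now assume that \eqref{test} fails, that $\kappa''(\theta)>0$, and that
\begin{equation}\label{regF}
F(y)-F\big(y+C_1y\eps(y)\big)=O\big(\eps(y)^2\big)\qquad\text{for every }C_1>0 .
\end{equation}
This last condition follows from \eqref{reg} by summation. Again we write $\eps=\eps(k)$. Lemma~\ref{speed} and \eqref{regF} show that the level curves are nearly straight: for $y\in[k/2,k]$, $|\bar y_j-y|=O(k\eps)$ and $j<n$,
\begin{equation}\label{straight}
B_n^y(j+1)-B_n^y(j)=F(\bar y_n)+O(\eps^2).
\end{equation}
We first show that, when two slopes differ enough, each spine reaches level $k$ at a time when its own curve is the higher one.

\begin{lemma}\label{separation}
For every $p>0$ and every sufficiently large constant $K_1$, the following holds for large $k$, with $\lambda_k=K_1\max(\eps^2,k^{-1/2})$. If $n,n'>\max J_k$ and $|F(\bar y_n)-F(\bar y_{n'})|\ge\lambda_k$, then
\[
\Q^n\big(T(k)\in J_k,\ B_n(T(k))>B_{n'}(T(k))\big)\ge1-p .
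\]
\end{lemma}

\begin{proof}
We stop all processes at time $\max J_k$. By Lemmas~\ref{escape} and~\ref{window}, with probability $1-o(1)$ every level $y\in[k/2,k]$ is passed, at a time satisfying $|\bar y_{T(y)}-y|\le C_2k\eps$. Let $d$ be a large constant, and set
\[
r_j=\frac{u_{n'-j}(S_j-\gamma_n+\gamma_{n'}+d)}{u_{n-j}(S_j)},\qquad H_y(j)=B^y_{n'}(j)-B_n^y(j)-d .
\]
By Lemma~\ref{comparison}, $1\wedge r_j$ is a supermartingale, and $r_0\le\e^{-d/2}$. By Lemma~\ref{slopes}, if $y\ge k/2$, $Y_j\in[y,y+L]$ and $|\log r_j|\le4d$, then
\begin{equation}\label{logr}
\log r_j=H_y(j)+O\big(\eps(L+d)\big).
\end{equation}

Let $m=\lfloor\eps^{-2}\rfloor$, so that $m=O(k\eps)$. Put $y_l=k/2+lm$ and $T_l=T(y_l)$. Call an index $l\le k/(4m)$ \emph{active} if
\[
|\bar y_{T_l}-y_l|\le C_2k\eps,\qquad Y_{T_l}\le y_l+m/2,\qquad\e^{-3d}\le r_{T_l}\le1/2 .
\]
We claim that when $l$ is active,
\begin{equation}\label{block}
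\E_{\Q^n}\big((1\wedge r_{T_{l+1}}-1\wedge r_{T_l})^2\mid\text{the past at }T_l\big)\ge c_d\lambda_k^2m,
\end{equation}
with $c_d>0$ independent of $K_1$.

During the next $2m/\mu$ steps, the level stays within $O(m)$ of $y_l$ with probability $1-o(1)$. By \eqref{drift} and \eqref{regF}, its drift there is $\mu_l+O(\eps)$, where $\mu_l=\hE(X;z\le y_l)$. The accumulated error in the drift is $O(\sqrt m)$. By the functional central limit theorem for martingales, the martingale part, rescaled by $m$ in time and $\sqrt m$ in space, converges to a non-degenerate Brownian motion. This holds along any sequence of starting states as $k\to\infty$.

Let $i_*=(y_{l+1}-Y_{T_l})/\mu_l$, which is of order $m$. It follows that each of the events
\[
\{T_{l+1}-T_l\le i_*-\sqrt m\}\qquad\text{and}\qquad\{i_*+\sqrt m\le T_{l+1}-T_l\le2m/\mu\}
\]
has conditional probability at least $c$. By Lemma~\ref{escape}, this remains true if we also require $Y_{T_{l+1}}\le y_{l+1}+L$, for a large constant $L$.

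By \eqref{straight}, if $K_1$ is large, any two values of $H_{y_{l+1}}(T_{l+1})$, one from each event, differ by at least $\lambda_k\sqrt m$. Since $\lambda_k\sqrt m\ge K_1\eps/2$, this is much larger than the error in \eqref{logr}. Also $\lambda_k\sqrt m\to0$. So throughout one of the two events, $|\log r_{T_{l+1}}-\log r_{T_l}|\ge\lambda_k\sqrt m/4$. This proves \eqref{block}.

The squared increments of a supermartingale with values in $[0,1]$ have total mean at most $1$. Hence some $l$ is active with probability at most $4/(c_d\lambda_k^2k)\le4/(c_dK_1^2)$. For this $l$, the first two conditions of activity hold with probability $1-o(1)$, and $\Q^n(r_{T_l}>1/2)\le2\e^{-d/2}$. Otherwise $r_{T_l}<\e^{-3d}$. Using the supermartingale property once more, we find
\[
\Q^n\big(r_{T(k)}>\e^{-2d}\big)\le4/(c_dK_1^2)+2\e^{-d/2}+\e^{-d}+o(1).
\]
Finally, the overshoot at $T(k)$ is at most $\eps^{-1/2}$ with probability $1-o(1)$. In that case, by Lemma~\ref{slopes}, $B_{n'}(T(k))\ge B_n(T(k))$ would imply $\log r_{T(k)}\ge-d-o(1)$. We choose $d$ large, and then $K_1$.
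\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) in discrete time]
Fix a small $p>0$, and take $\lambda_k$ from Lemma~\ref{separation}.

\emph{Step 1: disjoint time windows.} By \eqref{regF}, the sequence $F(\bar y_n)$, $n>\max J_k$, starts from $F(k)-O(\eps^2)$ and decreases to $0$ by steps of size $O(\eps^2)$. Let $N=N'_k=(\lfloor F(k)/(2\lambda_k)\rfloor-3)^+$. If $N\ge1$, we can pick horizons $n_0<\dots<n_{N+1}$ beyond $J_k$ with $F(\bar y_{n_i})-F(\bar y_{n_{i+1}})\in[\lambda_k,2\lambda_k]$. For $1\le i\le N$, set
\[
I_i=\{j\in J_k:B_{n_i}(j)>\max(B_{n_{i-1}}(j),B_{n_{i+1}}(j))\}.
\]
Then $\Q^{n_i}(T(k)\in I_i)\ge1-2p$, so $I_i$ is not empty. By \eqref{straight}, $B_{n_i}-B_{n_{i+1}}$ increases on $J_k$, so $I_{i+1}$ lies to the left of $I_i$. The sets $I_i$ are therefore disjoint.

\emph{Step 2: each window contains many particles.} Let $\mathcal L_{k,i}$ be the set of particles $v$ that are the first in their ancestral line with $\ell^{n_i}\ge k$, and that satisfy $|v|\in I_i$ and $\ell^{n_i}(v)\le k+L$. For a large integer $L=L(p)$, the $\Q^{n_i}$-spine meets this set with probability at least $1-3p$.

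Write $\overline W_{n_i}=U+U'$, where $U$ is the contribution of the descendants of $\mathcal L_{k,i}$. By \eqref{manytoone} at generation $n_i$, we have $\E(\e^{-\overline W_{n_i}}(1-\e^{-U'}))\le3p$. By the branching property at a stopping line \cite{Jag}, the conditional mean of $1-\e^{-U}$ given the tree up to $\mathcal L_{k,i}$ is at most $\e^{-k}\#\mathcal L_{k,i}$. Hence
\[
\E\big(\e^{-\overline W_{n_i}}(1-\e^{-\overline W_{n_i}});\ \#\mathcal L_{k,i}<p\,\e^k\big)\le4p .
\]
The measure $\nu=\e^{-\Delta}(1-\e^{-\Delta})\cdot\P$ is equivalent to the restriction of $\P$ to the survival event. By Lemma~\ref{early}, for large $k$ and all $i$,
\begin{equation}\label{many}
\nu\big(\#\mathcal L_{k,i}<p\,\e^k\big)\le5p .
\end{equation}

\emph{Step 3: a divergent series.} Fix an integer $K>L$, and put $p_k=F(k+K)-F(k+K+1)$. Then $\sum_{k\ge l}F(k)p_k\ge F(l+K)^2/2$. We claim that $\sum_kF(k)p_k/\lambda_k=\infty$.

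If $\eps(y)=O(y^{-1/4})$, then $1/\lambda_k\ge c\sqrt k$. Summation by parts bounds the series below by $c\sum_ll^{-1/2}F(l+K)^2=\infty$.

Otherwise $\eps(y)\ge y^{-1/4}$ for arbitrarily large $y$. Take points $x$ that nearly attain the supremum defining $\eps(y)$. These are arbitrarily large, and satisfy $F(x)\ge c\max(\eps(x),x^{-1/4})$. Since $\lambda_k$ is non-increasing, the tail of the series from $l=\lfloor x\rfloor-K$ is at least $F(x)^2/(2\lambda_l)\ge c$. So the series diverges in this case too.

Consequently $\sum_kN'_kp_k=\infty$. Let $\pi_k=\hP(k+K<z\le k+K+1,\ R\le1/\eps(k))$. Since $N'_k\le1/\eps(k)$, we have $\sum_kN'_k(p_k-\pi_k)\le\hE R<\infty$. Thus $\sum_kN'_k\pi_k=\infty$. It follows from \eqref{many} that, outside a set of $\nu$-measure at most $5p$,
\begin{equation}\label{diverge}
\sum_k\sum_{i\le N'_k}\pi_k\ind{\#\mathcal L_{k,i}\ge p\,\e^k}=\infty .
\end{equation}
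Indeed, if this sum were bounded on a set of measure greater than $5p$, integration over that set would give a contradiction.

\emph{Step 4: large families.} Call $v\in\mathcal L_{k,i}$ \emph{prolific} if $k+K<z(v)\le k+K+1$ and $R(v)\le1/\eps(k)$. Given $\F_{|v|}$, this has probability at least $\e^{-k-K-1}\pi_k$. For a given $v$, these events are disjoint as $k$ varies. For a given $k$, the sets $\mathcal L_{k,i}$ are disjoint by Step 1. Each generation contains only finitely many particles of these sets, and their families are conditionally independent. By L\'evy's extension of the Borel--Cantelli lemma, a.s.\ on \eqref{diverge} there are prolific particles in infinitely many generations.

If $v\in\mathcal L_{k,i}$ is prolific, then \eqref{Sigma} gives $M^{n_i}_{|v|+1}\le\e^{-b}$, where $b=\e^{K-L-C}$. By Markov's inequality,
\[
\P\Big(\sup_{n\ge j}\overline W_n\ge b-1\Bigm|\F_j\Big)\ge1-\e^{-1}\qquad\text{for infinitely many }j.
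\]
L\'evy's zero-one law now gives $\limsup\overline W_n\ge b-1$ outside a set of $\nu$-measure at most $5p$. Let $K\to\infty$ and then $p\to0$.

Finally, by \eqref{SH}, any other norming with a finite positive limit on survival is asymptotic to a constant multiple of $\e^{\gamma_n}$. This gives the last assertion of (ii).
\end{proof}

\subsection{Continuous time and examples}\label{continuous}

Now let $Z$ be a branching L\'evy process. Its skeleton $(Z_n)$ is a branching random walk with the same function $\kappa$, and $F$, $\eps$ and $\gamma_n$ refer to this skeleton.

We use the spinal decomposition of \cite[Lemmas 2.2 and 2.3]{BM2}, which describes $(Z_s)_{s\le1}$ under $W_1\cdot\P$ as follows. The spine moves as a L\'evy process $\widehat\xi$ with Laplace exponent $\kappa(\theta+\cdot)-\kappa(\theta)$. Its families are the atoms $(s,\x)$ of a Poisson process with intensity $\dd s\,\widehat\Lambda(\dd\x)$, where $\widehat\Lambda(\dd\x)=\mass\Lambda(\dd\x)$. At each atom it follows an index $*$, chosen with probability proportional to $\e^{\theta x_k}$. The other children start independent copies of $Z$.

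\begin{lemma}\label{skeleton}
For large $y$, with $w=y^{1/6}$,
\[
G(y+w)-G(y+w)^2-C\e^{-cw}\le F(y)\le G(y-w)+C\e^{-cw}.
\]
\end{lemma}

\begin{proof}
$F(y)$ is the probability that $W_1>\e^y$ in the system with a spine. Except with probability $C\e^{-cw}$, we have $|\theta\widehat\xi_s-s\kappa(\theta)|\le w/2$ on $[0,1]$.

An atom with $\mass>\e^{y-w}$ occurs before time $1$ with probability at most $G(y-w)$. The sum of $\sum_{k\ne*}\e^{\theta x_k}$ over the other atoms has mean
\[
\int\sum_{j\ne k}\e^{\theta x_j+\theta x_k}\ind{\mass\le\e^{y-w}}\Lambda(\dd\x)\le2\e^{y-w}\int\sum_{k\ge2}\e^{\theta x_k}\Lambda(\dd\x).
\]
So the mean of $W_1$, restricted to the complement of these two exceptional events, is at most $C\e^{y-w/2}$. Markov's inequality gives the upper bound.

An atom with $\mass>\e^{y+w}$ occurs before time $1$ with probability at least $G(y+w)-G(y+w)^2$. By \eqref{H}, the families in which the particles with $\theta x_k>y/2$ carry more than half of the mass have $\widehat\Lambda$-measure at most $C\e^{-cy}$. For any other such atom, the children off the spine with $\theta x_k\le y/2$ have total weight at least $\e^{y+w}/3$. Now $\E(1\wedge W_r)\ge\E(1\wedge W_1)>0$ for $r\le1$. By Chebyshev's inequality applied to these truncated variables, the descendants of these children contribute at least $c\,\e^{y+w/2}>\e^y$ to $W_1$, except with probability $C\e^{-y/2}$.
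\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in continuous time]
By Lemma~\ref{skeleton}, \eqref{test} holds for $G$ if and only if it holds for $F$. The integrals $\int_1^tF$ and $\int_1^tG$ are either both bounded or asymptotically equivalent. Also $G\le C\eps$ near infinity, so \eqref{reg} implies \eqref{regF}. The theorem therefore holds along the integers. We set $\gamma(t)=\gamma_{\lfloor t\rfloor}$, and it remains to interpolate.

For small $b>0$, the sum of the $(1+b)$-th powers of the weights $\e^{\theta x-s\kappa(\theta)}$ of the particles at time $s$ equals $\e^{-cs}$ times a non-negative martingale. So there is $c_2>0$ such that, a.s.\ for large $n$, all weights are at most $\e^{-2c_2n}$ at all dyadic times in $[n,n+1]$.

Fix $\delta>0$ and put $q=\e^{c_2n}$. Recall that $h_1(x)\to1$ as $x\to\infty$. For large $n$, if the bound on the weights holds at a time $s\in[n,n+1]$, the branching property and Jensen's inequality give
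\[
\E\big(\e^{-qW_{n+1}}\mid\F_s\big)\le\e^{-(1-\delta)qW_s}.
\]
We use this twice. First take $s=n$, and apply Doob's inequality to the submartingale $\e^{-qW_t}$. Then take for $s$ the first time in a finite dyadic grid at which $(1-\delta)W_s>W_n+\delta\e^{\gamma_n}$, apply Markov's inequality, and refine the grid. The exceptional probabilities are at most $\e^{-n}$. So a.s.\ for large $n$,
\[
\inf_{[n,n+1]}W\ge(1-\delta)W_n-n/q,
\]
\[
(1-\delta)\sup_{[n,n+1]}W>W_n+\delta\e^{\gamma_n}\quad\Longrightarrow\quad W_{n+1}\ge W_n+\delta\e^{\gamma_n}-n/q .
\]
By \eqref{slow}, $\gamma_{n+1}-\gamma_n\to0$ and $n/q=o(\e^{\gamma_n})$. Hence convergence along the integers, whether in probability or almost sure, extends to real times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{optimal}]
Take $\theta=1$ and a standard branching Brownian motion with binary splitting at rate $1$. We add further splittings with finite total mean. Then $\kappa(\theta)=\theta^2/2+r$ with $1\le r<\infty$, so \eqref{H} holds and $\kappa''=1$.

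(a) Let $\bar f(y)=y^{-1}\int_y^{2y}f$. This function is non-increasing, with $f(2y)\le\bar f(y)\le f(y)$ and $|\bar f'(y)|\le2f(y)/y$. For each $m\ge2$, let particles split into $\lfloor\e^m\rfloor$ particles at rate $(\bar f(m)-\bar f(m+1))/\lfloor\e^m\rfloor$. For large $y$, we have $\bar f(y+2)\le G(y)\le\bar f(y)$, and so $G(y/2)\ge f(y)/2$. Thus $G\le f$ near infinity, \eqref{reg} holds and \eqref{test} fails. Theorem~\ref{main}(ii) applies.

(b) Let $y_l=2^{4^l}\log2$, and let particles split into $\e^{y_l}$ particles at rate $y_l^{-1/4}\e^{-y_l}$. On $[y_{l-1},y_l)$, the function $G$ is constant and of order $y_l^{-1/4}$. So \eqref{test} fails, while $\eps(y)=O(y^{-1/4})$ by Lemma~\ref{skeleton}. We check the hypothesis of Lemma~\ref{strong}.

If $|k-y_l|\le3y_l^{1/6}$, then Lemma~\ref{skeleton} gives $\varphi_k=O(y_{l+1}^{-1/4})=O(1/k)$. By \eqref{maxslope}, each $B_n$ is then constant on $J_k$ up to $O(1)$, and we may take $N_k=1$. These $k$ make a finite contribution to the series.

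Between $y_{l-1}+2y_{l-1}^{1/6}$ and $y_l-2y_l^{1/6}$, Lemma~\ref{skeleton} shows that $F$ decreases by $O(y_l^{-1/2})$, and Lemma~\ref{cover} gives $N_k=O(y_l^{1/4})$. Since $\sum_ly_l^{-1/4}<\infty$, the series converges. Lemma~\ref{strong} and the interpolation above give almost sure convergence.
\end{proof}

\end{document}
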